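\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\norm}[1]{{\left\lVert #1 \right\rVert}}
\newcommand{\abs}[1]{{\lvert {#1} \rvert}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ind}[1]{{\mathbf{1}_{#1}}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Cotlar's ergodic theorem near $L^1$]
{Cotlar's ergodic theorem along the prime numbers \\ at and near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

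\begin{document}

\begin{abstract}
We show that the ergodic Hilbert transform along the primes converges almost everywhere for
$f \in L\log L$, and that without the logarithmic weight it converges for every $f \in L^1$.
We also find the exact order of the $\ell^r$ norm of its maximal function. The proofs use the
absence of Landau--Siegel zeros, and for odd characters this input is shown to be necessary.
\end{abstract}

\maketitle

\section{Introduction}
By a dynamical system $(X, \mathcal{B}, \mu, S)$ we mean a $\sigma$-finite measure space with an
invertible transformation $S$ preserving $\mu$. Cotlar's theorem \cite{cot} says that the symmetric
partial sums of $\sum_{n \neq 0} f(S^n x)/n$ converge almost everywhere if $f \in L^r(\mu)$ and
$1 \leq r < \infty$. Mirek and Trojan \cite{MT} proved an analogue for the set of primes $\PP$,
taken with the weight $\log p$, in the range $1 < r < \infty$. Here we study the missing endpoint.

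Call a function $w: [2, \infty) \to (0, \infty)$ \emph{admissible} if $w(t)$ is non-decreasing and
$w(t)/\log t$ is non-increasing. Examples are $w(t) = (\log t)^\alpha$ with $0 \leq \alpha \leq 1$.
With $\PP_N = \PP \cap (1, N]$, put
$$
\calH^w_N f(x) = \sum_{p \in \pm \PP_N} \frac{f(S^p x)}{p}\, w(\abs{p}).
$$
\begin{theorem}
	\label{thm:1}
	Let $w$ be admissible. In any dynamical system, if
	$\int_X \abs{f}\, w(2 + \abs{f})\, d\mu < \infty$, then $\lim_{N \to \infty} \calH^w_N f$ exists
	almost everywhere, and for all $\lambda > 0$
	\begin{equation}
		\label{eq:weak}
		\mu\Big\{ \sup_N \abs{\calH^w_N f} > \lambda \Big\}
		\leq C_w \int_X \frac{\abs{f}}{\lambda}\, w\Big(2 + \frac{\abs{f}}{\lambda}\Big)\, d\mu.
	\end{equation}
	In particular, the limits
	$$
	\lim_{N \to \infty} \sum_{p \in \pm \PP_N} \frac{f(S^p x)}{p} \log \abs{p}
	\qquad \text{and} \qquad
	\lim_{N \to \infty} \sum_{p \in \pm \PP_N} \frac{f(S^p x)}{p}
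	$$
	exist almost everywhere, the first for all $f \in L \log L(\mu)$ and the second for all
	$f \in L^1(\mu)$.
\end{theorem}

We deduce Theorem \ref{thm:1} from an inequality on the integers. As in \cite{MT}, let
$K \in C^1(\RR \setminus \{0\})$ be a kernel, possibly complex valued, such that
\begin{equation}
	\label{eq:CZ}
	\abs{x} \abs{K(x)} + \abs{x}^2 \abs{K'(x)} \leq 1 \quad (\abs{x} \geq 1),
	\qquad
	\sup_{\lambda \geq 1} \bigg\lvert \int_{1 \leq \abs{x} \leq \lambda} K(x)\, dx \bigg\rvert \leq 1,
\end{equation}
and set
$$
T_N f(n) = \sum_{p \in \pm \PP_N} f(n-p) K(p) \log \abs{p},
\qquad T^* f = \sup_N \abs{T_N f}.
$$
The operator $T^*$ is bounded on $\ell^r(\ZZ)$ for $1 < r < \infty$ by \cite[Theorem 2]{MT}. We
prove that it obeys the same bound as a classical singular integral. Write
$r^* = \max\{r, r'\}$, where $r' = r/(r-1)$.
\begin{theorem}
	\label{thm:2}
	There is $C > 0$ such that for all $1 < r < \infty$
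	$$
	\norm{T^* f}_{\ell^r} \leq C r^* \norm{f}_{\ell^r}.
	$$
	For $K(x) = 1/(2x)$ the norm of $T^*$ is also at least $C^{-1} r^*$.
\end{theorem}

Both results are stable under thinning the primes. Call $\UU \subseteq \PP$ \emph{uniform with
exponent $\delta > 0$} if, for some $d_\UU \in (0, 1]$,
\begin{equation}
	\label{eq:unif}
	\sup_{\xi \in \RR} \Big\lvert \sum_{p \in \PP_N} \big(\ind{\UU}(p) - d_\UU\big)
	e^{2\pi i p \xi} \log p \Big\rvert = O(N^{1-\delta}).
\end{equation}
The set $\PP$ is trivially uniform. For the class of uniform sets, the integrability condition in
Theorem \ref{thm:1} is best possible for every weight.
\begin{theorem}
	\label{thm:3}
	{\rm (i)} Theorems \ref{thm:1} and \ref{thm:2} remain true if $\PP$ is replaced by any uniform
	set $\UU$, with constants depending on $\UU$.

	{\rm (ii)} For each $0 < \delta < 1/2$ there are a uniform set $\UU$ with exponent $\delta$ and
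	a probability preserving system with the following property. If $w$ is admissible and $\Phi$ is a
	Young function with $\liminf_{t \to \infty} \Phi(t)/(t w(t)) = 0$, then for some
	$f \in L^\Phi(\mu)$ the sums $\calH^w_N f(x)$ taken along $\UU$ are unbounded on a set of
	positive measure.
\end{theorem}

For $\PP$ itself and $w = \log$, we show that $L \log L$ is the exact Orlicz class for convergence
in $L^1$ and for integrability of the maximal function (Corollary \ref{cor:1} and Remark
\ref{rem:1}). We do not determine whether it is the exact class for almost everywhere convergence.
By Theorem \ref{thm:3}(ii), no improvement can come from estimating exponential sums over primes
with an error $N^{1/2+\epsilon}$. Remark \ref{rem:2} gives an arithmetic statement which an
improvement would have to contain.

Our proofs use the recent theorem that Landau--Siegel zeros do not exist, stated as Theorem A in
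Section \ref{sec:2}. The next result, which is proved without Theorem A, shows that such an input
cannot be avoided.
\begin{theorem}
	\label{thm:4}
	The convergence asserted in Theorem \ref{thm:1}, for any one admissible $w$, implies that
	$(1-\beta) \log q$ is bounded below by a positive constant, where $\beta$ runs over the real
	zeros of $L(s, \chi)$ and $\chi$ over the odd real primitive characters, $q$ being the conductor.
\end{theorem}

The theorem of \cite{MT} rests on the work of Bourgain \cite{Bou} and Wierdl \cite{wrl}. It has
been strengthened to variational estimates \cite{MTZ}, and extended to polynomials in primes
\cite{Tr1}, to Carleson's operator \cite{FKMS} and to the bilinear Hilbert transform \cite{FKLMS}.
These papers treat functions in $L^r$ with $r > 1$. The closest endpoint results concern the
averages along primes. LaVictoire \cite{LaV} showed that they can diverge for $f \in L^1$. Trojan
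\cite{Tr2} proved convergence on $L (\log L)^2 \log\log L$, and Lacey, Mousavi and Rahimi
\cite{LMR} removed one logarithm from the maximal inequality under the generalized Riemann
hypothesis.

Let us describe the proof of Theorem \ref{thm:2} for $r^* = k$. The first $O(k)$ dyadic scales are
estimated trivially. On the others we replace the primes by a smoothed version of Heath-Brown's
approximant \cite{HB}, of level $e^{O(k)}$. The error has two parts. One is exponentially small on
$\ell^2$. The other is controlled in $\ell^1$ by Gallagher's prime number theorem, with the help of
twisted approximants similar to those of Green \cite{Gr}. For the model itself, we use the $TT^*$
method on the first $O(k^2)$ scales to reduce to periodic weights, as in the $W$-trick of Green and
Tao. On larger scales we use the adelic sampling idea of Krause, Mirek and Tao \cite{KMT, Tao}. The
main point there is that the sieve weight is placed inside the lifting operator. That operator is
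then bounded even with absolute values in its kernel, so the losses in the Ionescu--Wainger theorem
\cite{IW} do not occur.

We write $A \lesssim B$ or $A = O(B)$ if $\abs{A} \leq CB$, where $C$ may depend on $K$, $w$ and
$\UU$, but not on $r$, on the scales or on the functions. The letters $p$ and $\ell$ denote primes,
and $e(x) = e^{2\pi i x}$. In Sections \ref{sec:2} and \ref{sec:3}, $\mu$ is the M\"obius function.

\section{Preliminaries}
\label{sec:2}
Let $\varphi$ be Euler's function and $A_q$ the set of reduced residues modulo $q$. A starred sum
runs over primitive characters, and the trivial character is primitive modulo $1$. We put
$\vartheta(n) = \log \abs{n}$ if $n \in \pm\PP$, and $\vartheta(n) = 0$ otherwise.

The mean value of a periodic function $v$ on $\ZZ$ is denoted by $\EE v$. We say that $v$ has
\emph{mass} at most $D$ if it is a linear combination of indicators of residue classes whose
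coefficients have absolute sum at most $D$. In that case $\abs{v} \leq D$, and for every interval
$I \subset \ZZ$
\begin{equation}
	\label{eq:mass}
	\sum_{n \in I} v(n) = \abs{I}\, \EE v + O(D).
\end{equation}
Mass is translation invariant and submultiplicative. Let
$$
c_q(n) = \sum_{a \in A_q} e(an/q) = \sum_{d \mid q} d \mu(q/d) \ind{d\ZZ}(n),
\qquad
\gamma_q = \frac{\mu(q)}{\varphi(q)} c_q.
$$
Both functions are multiplicative in $q$. We have $\gamma_\ell(n) = -1$ if $\ell \mid n$, and
$\gamma_\ell(n) = 1/(\ell-1)$ otherwise. The masses of the $\gamma_q$ with $q \leq x$ add up to at
most $\sum_{q \leq x} \varphi(q)^{-1} \sum_{d \mid q} d \lesssim x$. By orthogonality,
\begin{equation}
	\label{eq:orth}
	\EE\big(\gamma_q(\cdot)\, \gamma_{q'}(\cdot + h)\big)
	= \ind{q = q'} \frac{\mu(q)^2}{\varphi(q)^2} c_q(h).
\end{equation}

We use three classical estimates. An interval $I$ contains $O(\abs{I}/\log y)$ integers with no
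prime factor below $y$, provided $2 \leq y \leq \abs{I}^{1/4}$. By the Brun--Titchmarsh inequality,
for $t \geq 2q$ a reduced class modulo $q$ contains $O\big(t/(\varphi(q) \log(t/q))\big)$ primes up
to $t$. For both facts see \cite[Chapter 3]{MV2}. Finally, if $(a, q) = 1$, $q \leq t$ and
$\abs{\xi - a/q} \leq q^{-2}$, then Vinogradov's inequality \cite[Theorem 8.5]{nat} reads
\begin{equation}
	\label{eq:vin}
	\Big\lvert \sum_{p \leq t} e(p\xi) \log p \Big\rvert
	\lesssim \big(t q^{-1/2} + t^{4/5} + t^{1/2} q^{1/2}\big) (\log t)^4.
\end{equation}

The following theorem is due to OpenAI \cite{OAI}. Further proofs are given in
\cite[Theorem 1]{Kerr} and \cite{Gra}.
\begin{theoremA}
	There is $c_0 > 0$ such that $(1 - \beta) \log q \geq c_0$ whenever $\chi$ is a real primitive
	character of conductor $q \geq 3$ and $\beta \in (0, 1)$ is a zero of $L(s, \chi)$.
\end{theoremA}
It enters only through the next lemma.
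\begin{lemma}
	\label{lem:gal}
	There is $c_1 > 0$ with the following property. Let
	$\exp(\sqrt{\log 2N}) \leq P \leq N^{c_1}$, and for a primitive character $\chi$ modulo $u$ set
	$$
	E_\chi = \max_I \frac{1}{\abs{I} + N/P}
	\Big\lvert \sum_{n \in I} \big(\vartheta(n) \chi(n) - \ind{u = 1}\big) \Big\rvert,
	$$
	where $I$ runs over the intervals of integers in $(N, 2N]$ or in $[-2N, -N)$. Then
	$$
	\sum_{u \leq P}\ \sumstar_{\chi \bmod u} E_\chi
	\lesssim \exp\Big(-c_1 \frac{\log N}{\log P}\Big).
	$$
\end{lemma}
\begin{proof}
	By symmetry we consider $I \subset (N, 2N]$. Gallagher's theorem \cite[Theorem 7]{Gal}, in the
	form given in \cite[Lemma 4.3]{MV1}, yields this estimate with one modification. For at most one
	real character, whose $L$-function has a real zero $\beta$, the term $n^{\beta-1}$ must be added
	to the summand. This changes $E_\chi$ by at most $N^{\beta-1}$, and
	$N^{\beta-1} \leq \exp(-c_0 \log N/\log P)$ by Theorem A.
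\end{proof}

\section{Maximal function on $\ZZ$}
\label{sec:3}
For $j \geq 0$ let $K_j(x) = K(x) \ind{2^j < \abs{x} \leq 2^{j+1}}$. The supremum and the total
variation of $K_j$ are $O(2^{-j})$, and $\norm{K_j \vartheta}_{\ell^1} \lesssim 1$. The classical
theory of singular integrals (see \cite[Sections 5.3 and 5.4]{graf}) gives, uniformly in $a \geq 0$,
\begin{equation}
	\label{eq:class}
	\Big\lVert \sup_{J \geq a} \Big\lvert \sum_{j=a}^J K_j * g \Big\rvert \Big\rVert_{L^r(\RR)}
	\lesssim r^* \norm{g}_{L^r(\RR)}.
\end{equation}
For a weight $v: \ZZ \to \CC$ and $0 \leq a < b \leq \infty$ define
$$
\calS_a^b[v] f = \sup_{a \leq J < b} \Big\lvert \sum_{j=a}^J (K_j v) * f \Big\rvert.
$$
This is subadditive in $v$, and also under splitting the range of scales. We apply the
Riesz--Thorin theorem to such operators after linearizing the supremum. It suffices to consider
finitely supported $f$. We write $\hat{f}(\xi) = \sum_n f(n) e(n\xi)$ and
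$\calF g(\xi) = \int_\RR g(x) e(x\xi)\, dx$, and $\calF^{-1}$ denotes the inverse of either
transform.

Fix a smooth even function $\eta$ with $\ind{[-1/4, 1/4]} \leq \eta \leq \ind{(-1/2, 1/2)}$, and
let $\phi_L$ be the Schwartz function with $\calF \phi_L(\xi) = \eta(L\xi)$.

\subsection{A model for the primes}
Let $m$ be a large integer and $Q = 4^m$. Set
$$
\rho(q) = \min\big\{1, \max\{0, 2 - \lfloor \log_2 q \rfloor/m\}\big\}.
$$
Thus $\rho$ is constant on each $[2^s, 2^{s+1})$, equals $1$ for $q \leq \sqrt{Q}$, and vanishes for
$q \geq Q$. Moreover,
\begin{equation}
	\label{eq:lip}
	\abs{\rho(q) - \rho(\ell q)} \lesssim \frac{\log \ell}{\log Q}.
\end{equation}
For $1 \leq u < Q$ we define
$$
F_u(n) = \frac{u}{\varphi(u)} \ind{(n, u) = 1} \sum_{(q, u) = 1} \rho(uq) \gamma_q(n),
\qquad F = F_1 = \sum_q \rho(q) \gamma_q.
$$
The function $F$ is real and even, and it is our model for $\vartheta$. The factor in front of the
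sum has mass $O(u)$ and the sum has mass $O(Q/u)$, so $F_u$ has mass $O(Q)$. The functions $F_u$
arise from the following identity.
\begin{lemma}
	\label{lem:id}
	If $b \in \ZZ$ has no prime factor below $Q$, then for all $n \in \ZZ$
	$$
	\sum_q \rho(q) c_q(n - b)
	= \sum_{u < Q}\ \sumstar_{\chi \bmod u} \chi(b) \overline{\chi(n)} F_u(n).
	$$
\end{lemma}
\begin{proof}
	For $\ell \nmid b$ and $i \geq 1$, orthogonality of characters gives
	$\ell^i \ind{\ell^i \ZZ}(n-b) = \frac{\ell}{\ell-1} \sum_{\chi \bmod \ell^i} \chi(b)
	\overline{\chi(n)}$. Since
	$c_{\ell^i} = \ell^i \ind{\ell^i \ZZ} - \ell^{i-1} \ind{\ell^{i-1} \ZZ}$, we obtain
	$$
	c_{\ell^i}(n - b) = \gamma_{\ell^i}(n)
	+ \frac{\ell}{\ell-1} \sumstar_{\chi \bmod \ell^i} \chi(b) \overline{\chi(n)}.
	$$
	Multiplying over the prime powers exactly dividing $q < Q$, we get
	$$
	c_q(n-b) = \sum_{\substack{uq' = q \\ (u, q') = 1}} \frac{u}{\varphi(u)} \gamma_{q'}(n)
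	\sumstar_{\chi \bmod u} \chi(b) \overline{\chi(n)}.
	$$
	Now multiply by $\rho(q)$ and sum over $q$.
\end{proof}

\begin{lemma}
	\label{lem:sieve}
	For every $u < Q$ and every interval $I \subset \ZZ$ with $\abs{I} \geq Q^4$ we have
	$\sum_{n \in I} \abs{F_u(n)} \lesssim \abs{I}$. Consequently, for $L \geq Q^4$, $t \in \RR$ and
	$y \in \ZZ$,
	\begin{equation}
		\label{eq:sieve}
		\sum_{n \in \ZZ} \frac{\abs{F_u(n - y)}}{L (1 + \abs{n - t}/L)^2} \lesssim 1.
	\end{equation}
\end{lemma}
\begin{proof}
	By Mertens' theorem,
	$$
	\frac{u}{\varphi(u)} \sum_{\substack{q < Q \\ (q, u) = 1}} \frac{\mu(q)^2}{\varphi(q)}
	\leq \prod_{\ell < Q} \frac{\ell}{\ell - 1} \lesssim \log Q.
	$$
	Hence \eqref{eq:orth} and the Chinese remainder theorem give $\EE F_u^2 \lesssim \log Q$. Let
	$\ell < Q$ and $\ell \nmid u$. On $\ell\ZZ$ we have $\gamma_{\ell q} = -\gamma_q$ whenever
	$\ell \nmid q$. Therefore, by \eqref{eq:lip},
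	$$
	\EE\big(F_u^2 \ind{\ell\ZZ}\big)
	= \frac{1}{\ell} \frac{u}{\varphi(u)} \sum_{(q, u\ell) = 1}
	\abs{\rho(uq) - \rho(\ell u q)}^2 \frac{\mu(q)^2}{\varphi(q)}
	\lesssim \frac{(\log \ell)^2}{\ell \log Q}.
	$$
	If $\ell \mid u$, the left-hand side is zero. The functions $F_u^2$ and $F_u^2 \ind{\ell\ZZ}$
	have mass $O(Q^2)$, so by \eqref{eq:mass} the same bounds hold for their averages over $I$.

	We split $I$ according to the least prime factor. For $y = 2^{2^i} < Q$, $i \geq 0$, let $I_y$
	consist of those $n \in I$ whose least prime factor lies in $[y, \min\{y^2, Q\})$. Then
	$\abs{I_y} \lesssim \abs{I}/\log y$, and the Cauchy--Schwarz inequality gives
	$$
	\sum_{n \in I_y} \abs{F_u(n)}
	\lesssim \abs{I} \bigg(\frac{1}{\log y} \sum_{\ell < y^2} \frac{(\log \ell)^2}{\ell \log Q}
	\bigg)^{1/2}
	\lesssim \abs{I} \Big(\frac{\log y}{\log Q}\Big)^{1/2}.
	$$
	The sum over $i$ is $O(\abs{I})$. The remaining $n \in I$ have no prime factor below $Q$. There
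	are $O(\abs{I}/\log Q)$ of them, so they too contribute $O(\abs{I})$, by the bound for $F_u^2$.
\end{proof}

\subsection{$\ell^2$-approximation}
Fix an integer $b_0 \geq \max\{8, 2/c_1\}$, and define $j_0$ by $2^{j_0} = Q^{b_0}$.
\begin{proposition}
	\label{prop:1}
	There is $\delta_0 > 0$ such that, for all large $m$, we can write
	$K_j \vartheta = K_j F + R_j + R_j'$ for $j \geq j_0$, where
	$$
	\sum_{j \geq j_0} \norm{R_j}_{\ell^1} \lesssim m
	\qquad \text{and} \qquad
	\Big\lVert \sup_{J \geq j_0} \Big\lvert \sum_{j=j_0}^J R_j' * f \Big\rvert \Big\rVert_{\ell^2}
	\lesssim Q^{-\delta_0} \norm{f}_{\ell^2}.
	$$
\end{proposition}
\begin{proof}
	Let $j_1 = \lfloor Q^{1/40} \rfloor$, which exceeds $j_0$ for large $m$.

	\vspace{1ex}
	\noindent{\bf The scales $j_0 \leq j < j_1$.}
	Put $N = 2^j$, $L = N/Q^2$ and $\pi_j(n) = \phi_L(n) \sum_q \rho(q) c_q(n)$. We define
	$$
	R_j = (K_j \vartheta) * \pi_j - K_j F,
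	\qquad R_j' = K_j \vartheta - (K_j \vartheta) * \pi_j.
	$$
	By Poisson summation, $\hat{\pi}_j$ is the sum over $q$ and $a \in A_q$ of the periodized bumps
	$\rho(q) \eta(L(\xi - a/q))$. Their supports are disjoint, so $0 \leq \hat{\pi}_j \leq 1$.
	Given $\xi$, Dirichlet's principle provides a reduced fraction $a/q$ with $q \leq N/\sqrt{Q}$
	and $\abs{\xi - a/q} \leq \sqrt{Q}/(qN)$. If $q \leq \sqrt{Q}$, then $\hat{\pi}_j(\xi) = 1$.
	Otherwise \eqref{eq:vin} and partial summation give
	$\abs{\widehat{K_j \vartheta}(\xi)} \lesssim j^4 Q^{-1/4}$. Hence
	$$
	\sum_{j_0 \leq j < j_1} \big\lVert \widehat{R_j'} \big\rVert_{L^\infty}
	\lesssim j_1^5 Q^{-1/4} \leq Q^{-1/8}.
	$$

	Next, Lemma \ref{lem:id} gives
	\begin{equation}
		\label{eq:Rj}
		R_j(n) = F(n) \Big(\sum_{b \in \ZZ} K_j(b) \phi_L(n-b) - K_j(n)\Big)
		+ \sum_{u < Q}\ \sumstar_{\chi \bmod u} \overline{\chi(n)} F_u(n) Z_\chi(n),
	\end{equation}
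	where
	$$
	Z_\chi(n) = \sum_{b \in \ZZ} K_j(b) \phi_L(n-b) \big(\vartheta(b) \chi(b) - \ind{u=1}\big).
	$$
	We have $\sum_h \phi_L(h) = 1$, $\abs{F} \lesssim Q$ and
	$\norm{K_j(\cdot - h) - K_j}_{\ell^1} \lesssim \abs{h}/N$. Thus the first term in \eqref{eq:Rj}
	has $\ell^1$ norm $O(QL/N) = O(Q^{-1})$.

	For the second term we use Lemma \ref{lem:gal} with $P = \max\{Q^2, \exp(\sqrt{\log 2N})\}$, so
	that $N/P \leq L$. Split the support of $K_j$ into intervals $I$ of length $L$. On each of them
	the function $b \mapsto K_j(b) \phi_L(n-b)$ has supremum and variation
	$O\big((NL)^{-1} (1 + \operatorname{dist}(n, I)/L)^{-4}\big)$. Summing by parts on each $I$ and
	adding the results, we get
	$$
	\abs{Z_\chi(n)} \lesssim E_\chi N^{-1} (1 + \abs{n}/N)^{-2}.
	$$
	By \eqref{eq:sieve} and Lemma \ref{lem:gal}, for some absolute $c > 0$,
	$$
	\norm{R_j}_{\ell^1} \lesssim Q^{-1} + \sum_{u < Q}\ \sumstar_{\chi \bmod u} E_\chi
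	\lesssim Q^{-1} + e^{-cj/m} + e^{-c\sqrt{j}}.
	$$
	The sum of these bounds over $j < j_1$ is $O(m)$.

	\vspace{1ex}
	\noindent{\bf The scales $j \geq j_1$.}
	Here we take $R_j = 0$ and $R_j' = K_j(\vartheta - F)$, and we use the $\ell^2$ theory of
	\cite{MT}. That paper works with the multipliers
	$$
	\nu_j^s(\xi) = \sum_{2^s \leq q < 2^{s+1}} \sum_{a \in A_q} \frac{\mu(q)}{\varphi(q)}
	\calF K_j(\xi - a/q)\, \eta_s(\xi - a/q), \qquad s \geq 0,
	$$
	on $\RR/\ZZ$. Here $0 \leq \eta_s \leq 1$ are smooth cutoffs, equal to $1$ for
	$\abs{\xi} \leq D^{-s-1}/4$ and to $0$ for $\abs{\xi} \geq D^{-s-1}/2$, and $D$ is an absolute
	constant. Proposition 3.2 and Theorem 3 of \cite{MT}, with $\tau = 2$, give for some
	$\delta_1 > 0$
	\begin{equation}
		\label{eq:MT}
		\Big\lVert \widehat{K_j \vartheta} - \sum_{s \geq 0} \nu_j^s \Big\rVert_{L^\infty}
		\lesssim j^{-2},
		\qquad
		\Big\lVert \sup_J \Big\lvert \sum_{j=0}^J \calF^{-1}(\nu_j^s \hat{f}) \Big\rvert
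		\Big\rVert_{\ell^2} \lesssim 2^{-\delta_1 s} \norm{f}_{\ell^2}.
	\end{equation}

	Let $\abs{\theta} \leq 1/2$. Both $\hat{K}_j(\theta)$ and $\calF K_j(\theta)$ are
	$O(2^{-j} \abs{\theta}^{-1})$. The step function equal to $K_j(n)$ on $[n - 1/2, n + 1/2)$
	differs from $K_j$ by $O(2^{-j})$ in $L^1$, and its Fourier transform is
	$\hat{K}_j(\theta) \sin(\pi\theta)/(\pi\theta)$. It follows that
	$\hat{K}_j(\theta) = \calF K_j(\theta) \eta_s(\theta) + O(2^{-j} D^s)$. Since
	$$
	\widehat{K_j F}(\xi) = \sum_{q < Q} \rho(q) \frac{\mu(q)}{\varphi(q)}
	\sum_{a \in A_q} \hat{K}_j(\xi - a/q),
	$$
	the first estimate in \eqref{eq:MT} yields, with an absolute constant $C$,
	$$
	\widehat{R_j'} = \sum_{s > m} \big(1 - \rho(2^s)\big) \nu_j^s + O\big(j^{-2} + Q^C 2^{-j}\big).
	$$
	By the second estimate in \eqref{eq:MT}, these scales contribute
	$O(2^{-\delta_1 m} + j_1^{-1} + Q^C 2^{-j_1})$ to the norm of the maximal operator. This is
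	$O(Q^{-\delta_0})$ for a suitable $\delta_0 > 0$.
\end{proof}

\subsection{$\ell^r$-theory}
Fix an integer $a_0 \geq 3$ with $2 a_0 \delta_0 > 1$. From now on $k$ is a large even integer and
$$
m = a_0 k, \qquad Q = 4^{a_0 k}.
$$
In particular $j_0 \lesssim k$ and $Q^{1/k} \lesssim 1$. Define $j_2$ by $2^{j_2} = Q^{2k+1}$, so
that $j_0 < j_2 \lesssim k^2$. We estimate the model separately below and above $j_2$. Both parts
use a simple form of the sampling principle of Magyar, Stein and Wainger \cite{MSW}.
\begin{lemma}
	\label{lem:per}
	If $v$ has period $q \leq 2^a$, then
	$\norm{\calS_a^\infty[v] f}_{\ell^r} \lesssim r^*\, \EE\abs{v}\, \norm{f}_{\ell^r}$ for all
	$1 < r < \infty$.
\end{lemma}
\begin{proof}
	By the triangle inequality we may take $v = q \ind{b + q\ZZ}$ with $0 \leq b < q$. By
	translation invariance it is enough to bound the norm of $\calS_a^\infty[v] f$ on $q\ZZ$ by the
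	norm of $f$ on $q\ZZ - b$. Let $g(t) = f(qn - b)$ for $t \in [qn, qn + q)$. For $x \in q\ZZ$ and
	$0 \leq s < q$,
	$$
	(K_j v) * f(x) - K_j * g(x + s)
	= \sum_{n \in \ZZ} f(x - qn - b) \int_0^q \big(K_j(qn + b) - K_j(qn + s - t)\big)\, dt.
	$$
	The integral is at most $q$ times the variation of $K_j$ on $[qn - q, qn + q]$. The sum of these
	bounds over $n \in \ZZ$ and $j \geq a$ is $O(q 2^{-a}) = O(1)$. So the total error is dominated
	by the convolution of $\abs{f}$ with a kernel of $\ell^1$ norm $O(1)$, independent of $s$. It
	remains to take $r$th powers, sum over $x$, average over $s$ and apply \eqref{eq:class}.
\end{proof}

\begin{proposition}
	\label{prop:2}
	For $r \in \{k, k'\}$ we have
	$\big\lVert \calS_{j_0}^{j_2}[F] f \big\rVert_{\ell^r} \lesssim k \norm{f}_{\ell^r}$.
\end{proposition}
\begin{proof}
	Let $W = \prod_{\ell \leq k} \ell \leq 4^k$. Let $\mathcal{D}$ be the set of square-free
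	$d \leq 2^k$ with all prime factors in $(k, k^5]$, including $d = 1$. Put
	$$
	G = \sum_{d \in \mathcal{D}} G_d,
	\qquad
	G_d(n) = \sum_{q \mid W} \gamma_{qd}(n) = \frac{W}{\varphi(W)} \ind{(n, W) = 1} \gamma_d(n).
	$$
	The function $G_d$ has period $Wd \leq 8^k \leq \sqrt{Q}$. Since $\EE\abs{\gamma_\ell} = 2/\ell$,
	$$
	\sum_{d \in \mathcal{D}} \EE \abs{G_d} \leq \prod_{k < \ell \leq k^5} \Big(1 + \frac{2}{\ell}\Big)
	\lesssim 1.
	$$
	By Lemma \ref{lem:per}, the operator $\calS_{j_0}^{j_2}[G]$ has norm $O(k)$. Also
	$\norm{K_j G}_{\ell^1} \lesssim 1$ for $j \geq j_0$. Let $\Delta = F - G$. As
	$j_2 \lesssim k^2$, it suffices to prove that for $j_0 \leq j < j_2$
	\begin{equation}
		\label{eq:single}
		\norm{(K_j \Delta) * f}_{\ell^r} \lesssim \big(k^{-1} + 2^{-j/(2k)}\big) \norm{f}_{\ell^r}.
	\end{equation}

	We have $\Delta = \sum_{q < Q} b_q \gamma_q$, where $q$ is square-free and $0 \leq b_q \leq 1$.
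	In particular, $\Delta$ has mass $O(Q)$. If $b_q \neq 0$, then $q$ has a prime factor greater
	than $k^5$, or $q > 2^k$. We claim that
	\begin{equation}
		\label{eq:corr}
		\big\lvert \EE\big(\Delta(\cdot) \Delta(\cdot + h)\big) \big\rvert \lesssim k^{-2}
		\qquad \text{for } 0 < \abs{h} \leq 2^{j_2}.
	\end{equation}
	By \eqref{eq:orth}, the left-hand side is at most
	$\sum_{q: b_q \neq 0} \prod_{\ell \mid q} \alpha_\ell$, where $\alpha_\ell = (\ell-1)^{-1}$ if
	$\ell \mid h$, and $\alpha_\ell = (\ell-1)^{-2}$ otherwise. Since $h$ has $O(k^2)$ prime factors,
	$$
	\sum_{\ell > k^5} \alpha_\ell \lesssim k^{-3},
	\qquad \prod_\ell (1 + \alpha_\ell) \lesssim \log k.
	$$
	Thus the moduli with a prime factor greater than $k^5$ contribute $O(k^{-3} \log k)$. For the
	others we insert the factor $(q/2^k)^{1/(5 \log k)} \geq 1$. Their contribution is then at most
	$$
	2^{-k/(5 \log k)} \prod_{\ell \leq k^5} \Big(1 + \frac{3}{\ell - 1}\Big) \lesssim k^{-2}.
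	$$
	This proves \eqref{eq:corr}.

	Fix $j$, and write $N = 2^j \geq Q^8$ and $\kappa = K_j \Delta$. Then
	$\norm{\kappa}_{\ell^\infty} \lesssim Q/N$, and $\norm{\kappa}_{\ell^1} \lesssim 1$ by Lemma
	\ref{lem:sieve}. The function $\Delta(\cdot) \Delta(\cdot + h)$ has mass $O(Q^2)$. Therefore
	\eqref{eq:mass}, \eqref{eq:corr} and partial summation give
	$$
	\Big\lvert \sum_n \kappa(n) \overline{\kappa(n + h)} \Big\rvert
	\lesssim k^{-2} N^{-1} + Q^2 N^{-2} \lesssim k^{-2} N^{-1}
	\qquad (0 < \abs{h} \leq N).
	$$
	For $h = 0$ the sum is $O(Q^2/N)$. Expanding the square, we find that every $g$ supported in an
	interval of length $N$ satisfies
	\begin{equation}
		\label{eq:TT}
		\norm{\kappa * g}_{\ell^2}
		\lesssim N^{-1/2} \big(k^{-1} \norm{g}_{\ell^1} + Q \norm{g}_{\ell^2}\big).
	\end{equation}

	By duality it is enough to prove \eqref{eq:single} for $r = k'$. As $\kappa$ is supported in
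	$[-2N, 2N]$, we may assume that $f$ is supported in an interval of length $N$, and that
	$\norm{f}_{\ell^r} = 1$. Let $f_1$ be the restriction of $f$ to $\{\abs{f}^r > N^{-1/2}\}$, and
	let $f_2 = f - f_1$. The support of $f_1$ has at most $N^{1/2}$ points, so
	$$
	\norm{\kappa * f_1}_{\ell^r} \leq \norm{\kappa}_{\ell^r} \norm{f_1}_{\ell^1}
	\lesssim (Q/N)^{1/k} N^{1/(2k)} \lesssim N^{-1/(2k)}.
	$$
	Next, $\norm{f_2}_{\ell^1} \leq N^{1/k}$ and
	$\norm{f_2}_{\ell^2}^2 \leq \norm{f_2}_{\ell^\infty}^{2-r} \leq N^{-1/2 + 1/k}$. H\"older's
	inequality and \eqref{eq:TT} give
	$$
	\norm{\kappa * f_2}_{\ell^r} \lesssim N^{1/2 - 1/k} \norm{\kappa * f_2}_{\ell^2}
	\lesssim k^{-1} + Q N^{-1/4} \lesssim k^{-1},
	$$
	and \eqref{eq:single} follows.
\end{proof}

\begin{proposition}
	\label{prop:3}
	For $r \in \{k, k'\}$ we have
	$\big\lVert \calS_{j_2}^{\infty}[F] f \big\rVert_{\ell^r} \lesssim k \norm{f}_{\ell^r}$.
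\end{proposition}
\begin{proof}
	Let $j_3 = Q^2$. The function $F$ has period $M = Q! \leq 2^{j_3}$, and
	$\EE\abs{F} \lesssim 1$ by Lemma \ref{lem:sieve}. So Lemma \ref{lem:per} disposes of
	$\calS_{j_3}^\infty[F]$.

	Put $L = Q^{2k}$. For $j_2 \leq J < j_3$ let $H_J = \sum_{j=j_2}^J K_j$, and let $U_J$ be
	convolution on $\ZZ$ with $(H_J * \phi_L) F$. Here $H_J * \phi_L$ is a convolution on $\RR$.
	Since $\sum_n \abs{K_j(n - t) - K_j(n)} \lesssim (1 + \abs{t}) 2^{-j}$, we have
	$$
	\sum_{j \geq j_2} \norm{(K_j * \phi_L - K_j) F}_{\ell^1} \lesssim Q L 2^{-j_2} = 1.
	$$
	It therefore suffices to estimate $\sup_J \abs{U_J f}$.

	Equip $\Omega = \RR \times \ZZ/M\ZZ$ with the product of Lebesgue measure and normalized
	counting measure. For finitely supported $g: \ZZ \to \CC$ set
	$$
	\calL g(t, y) = \sum_{n \in \ZZ} \phi_L(t - n) F(y - n) g(n).
	$$
	Let $\calL^+$ be the operator with kernel $\abs{\phi_L(t-n) F(y-n)}$. For fixed $n$ the integral
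	of this kernel over $\Omega$ is $O(1)$. For fixed $(t, y)$ its sum over $n$ is $O(1)$, by
	\eqref{eq:sieve}. Schur's test gives
	\begin{equation}
		\label{eq:schur}
		\norm{\calL^+ g}_{L^k(\Omega)} \lesssim \norm{g}_{\ell^k}.
	\end{equation}
	Moreover, $U_J g(x) = (H_J * \calL g)(x, x)$, where the convolution acts on the variable $t$.

	Consider a finite sum $\Psi(t, y) = \sum_\theta \psi_\theta(t) e(\theta y)$, where the
	$\theta \in \mathbb{Q}/\ZZ$ have denominators less than $Q$, and the $\psi_\theta$ are Schwartz
	functions with Fourier support in $[-1/(2L), 1/(2L)]$. Every $H_J * \calL g$ is of this form. We
	claim that
	\begin{equation}
		\label{eq:samp}
		\sum_{x \in \ZZ} \abs{\Psi(x, x)}^k = \int_\Omega \abs{\Psi}^k.
	\end{equation}
	Indeed, $k$ is even, so $\abs{\Psi}^k = \sum_\theta u_\theta(t) e(\theta y)$. Now the
	denominators divide $M$ and are less than $Q^k$, and the $u_\theta$ have Fourier support in
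	$[-k/(2L), k/(2L)] \subset (-Q^{-k}, Q^{-k})$. By Poisson summation,
	$\sum_x u_\theta(x) e(\theta x)$ vanishes for $\theta \neq 0$, and equals $\int_\RR u_0$ for
	$\theta = 0$. This is \eqref{eq:samp}.

	Let $r = k$. There are at most $Q^2$ values of $J$, and $Q^{2/k} \lesssim 1$. By
	\eqref{eq:samp}, \eqref{eq:class} and \eqref{eq:schur},
	$$
	\big\lVert \sup_J \abs{U_J f} \big\rVert_{\ell^k}
	\leq Q^{2/k} \max_J \norm{H_J * \calL f}_{L^k(\Omega)} \lesssim k \norm{f}_{\ell^k}.
	$$

	For $r = k'$ we argue by duality. Since $\phi_L$ and $F$ are even, the transpose $U_J^t$ is
	obtained by replacing $H_J$ with $\tilde{H}_J(t) = H_J(-t)$. Let $g_J$ be finitely supported
	functions. We apply in turn \eqref{eq:samp}, the dual form of \eqref{eq:class} for each fixed
	$y$, and \eqref{eq:schur}, and obtain
	\begin{align*}
		\Big\lVert \sum_J U_J^t g_J \Big\rVert_{\ell^k}
		&= \Big\lVert \sum_J \tilde{H}_J * \calL g_J \Big\rVert_{L^k(\Omega)}
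		\lesssim k \Big\lVert \sum_J \abs{\calL g_J} \Big\rVert_{L^k(\Omega)} \\
		&\leq k \Big\lVert \calL^+ \Big(\sum_J \abs{g_J}\Big) \Big\rVert_{L^k(\Omega)}
		\lesssim k \Big\lVert \sum_J \abs{g_J} \Big\rVert_{\ell^k}.
	\end{align*}
	This is the dual form of the required maximal inequality on $\ell^{k'}$.
\end{proof}

\subsection{Maximal function}
\begin{proof}[Proof of Theorem \ref{thm:2}, for any uniform set $\UU$]
	We first show that
	\begin{equation}
		\label{eq:dyadic}
		\norm{\calS_0^\infty[\vartheta] f}_{\ell^r} \lesssim r^* \norm{f}_{\ell^r}.
	\end{equation}
	Fix a finite $b$. For $k = 2, 4, 8, \ldots$ let $B(k)$ be the larger of the norms of
	$\calS_0^b[\vartheta]$ on $\ell^k$ and on $\ell^{k'}$. Trivially $B(k) \lesssim b$, so
	$B_* = \sup_k B(k)/k$ is finite. We shall bound $B_*$ independently of $b$.

	Let $k$ be large and $Q = 4^{a_0 k}$. With $R_j'$ as in Proposition \ref{prop:1}, put
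	$$
	\mathcal{E} f = \sup_{J < b} \Big\lvert \sum_{j_0 \leq j \leq J} R_j' * f \Big\rvert.
	$$
	Then
	$$
	\big\lvert \calS_0^b[\vartheta] f - \mathcal{E} f \big\rvert
	\leq \sum_{j < j_0} \abs{K_j \vartheta} * \abs{f} + \sum_{j \geq j_0} \abs{R_j} * \abs{f}
	+ \calS_{j_0}^\infty[F] f.
	$$
	By Propositions \ref{prop:1}--\ref{prop:3} and interpolation, the $\ell^r$ norm of the
	right-hand side is at most $C_1 k \norm{f}_{\ell^r}$ whenever $r^* \leq k$. Here $C_1 \geq 1$
	does not depend on $k$ or $b$. In particular, $\mathcal{E}$ has norm at most $B(k) + C_1 k$ on
	$\ell^k$ and on $\ell^{k'}$. Its norm on $\ell^2$ is $O(Q^{-\delta_0})$, which is at most
	$2^{-k}$ for large $k$ by the choice of $a_0$.

	We interpolate, using $\frac{2}{k} = \frac{1-\theta}{k} + \frac{\theta}{2}$ with
	$\theta = \frac{2}{k-2}$. The norm of $\mathcal{E}$ on $\ell^{k/2}$ and on $\ell^{(k/2)'}$ is at
	most
	$$
	2^{-k\theta} \big(B(k) + C_1 k\big)^{1-\theta} \leq \tfrac{1}{4} \big(B(k) + C_1 k\big).
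	$$
	Hence $B(k/2) \leq C_1 k + \frac{1}{4} (B(k) + C_1 k)$, and so
	$$
	\frac{B(k/2)}{k/2} \leq 3 C_1 + \frac{1}{2} B_*
	$$
	for all $k$ above a threshold independent of $b$. For the finitely many smaller $k$, the numbers
	$B(k)$ are bounded independently of $b$ by \cite[Theorem 2]{MT}. Thus $B_* \lesssim 1$. Letting
	$b \to \infty$ and interpolating between $k$ and $k'$, where $r^* \leq k < 2r^*$, we obtain
	\eqref{eq:dyadic}.

	Now let $\vartheta_\UU = \vartheta \ind{\pm\UU}$. The kernel
	$K_j(\vartheta_\UU - d_\UU \vartheta)$ has $\ell^1$ norm $O(1)$. Its Fourier transform is
	$O(2^{-\delta j})$, by \eqref{eq:unif} and partial summation. Convolution with it therefore has
	norm $O(2^{-2\delta j/r^*})$ on $\ell^r$, and these bounds add up to $O(r^*)$. So
	\eqref{eq:dyadic} holds with $\vartheta_\UU$ in place of $\vartheta$.

	To pass to arbitrary truncations, note that the maximal operator along $\UU$ satisfies
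	$$
	T^* f(x) \leq \calS_0^\infty[\vartheta_\UU] f(x)
	+ \sup_{j \geq 0} \sum_{2^j < \abs{n} \leq 2^{j+1}} \abs{f(x-n)} \frac{\vartheta(n)}{\abs{n}}.
	$$
	The kernel $K^\circ(x) = \frac{1}{4} \abs{x}^{-1+i}$ satisfies \eqref{eq:CZ}, and
	$\operatorname{Re}\big(2^{-ij} K^\circ(n)\big) \geq 1/(8\abs{n})$ for
	$2^j < \abs{n} \leq 2^{j+1}$. Hence the last supremum is at most $16$ times the function
	$\calS_0^\infty[\vartheta] \abs{f}$ formed with $K^\circ$. Applying \eqref{eq:dyadic} to
	$K^\circ$ finishes the proof of the upper bound.

	Finally, let $K(x) = 1/(2x)$ and $1 < r \leq 2$. Then
	$$
	\sup_N \norm{T_N \ind{\{0\}}}_{\ell^r}
	\gtrsim \Big(\sum_{p \in \UU} \frac{\log p}{p^r}\Big)^{1/r}
	\gtrsim (r-1)^{-1/r} \gtrsim r^*.
	$$
	The case $r > 2$ follows because $T_N$ has the same norm on $\ell^r$ and on $\ell^{r'}$.
\end{proof}

\section{Dynamical systems}
\label{sec:4}
In this section the sums $\calH^w_N$ are taken along a uniform set $\UU$. Thus we prove Theorem
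\ref{thm:1} and complete the proof of Theorem \ref{thm:3}(i). Write $\calH_N = \calH_N^{\log}$ and
$\calH^* f = \sup_N \abs{\calH_N f}$. Calder\'on's transference principle \cite{cal} preserves
constants, so Theorem \ref{thm:2} gives
\begin{equation}
	\label{eq:trans}
	\norm{\calH^* f}_{L^r(\mu)} \lesssim r^* \norm{f}_{L^r(\mu)}, \qquad 1 < r < \infty.
\end{equation}
We combine Yano's extrapolation \cite{yano} with the device, familiar from \cite{STW}, of moving
into an exceptional set the scales which are small compared with the height of the function. Note
that an admissible weight satisfies $w(t^2) \leq 2w(t)$ and $w(t) \lesssim \log t$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
	By scaling, it is enough to prove \eqref{eq:weak} for $\lambda = 3$. Let $f_0$ be the
	restriction of $f$ to $\{\abs{f} \leq 1\}$, and for $k \geq 1$ let $f_k$ be its restriction to
	$\{e^{k-1} < \abs{f} \leq e^k\}$. The set
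	$$
	E = \bigcup_{k \geq 1}\ \bigcup_{1 \leq \abs{n} \leq e^k} S^{-n} \{f_k \neq 0\}
	$$
	has measure at most $2 \sum_k e^k \mu\{f_k \neq 0\} \leq 2e \norm{f}_{L^1(\mu)}$. Outside $E$,
	only the primes greater than $e^k$ contribute to $\calH_N^w f_k$. Since $w(t)/\log t$ is
	non-increasing, partial summation shows that outside $E$
	$$
	\sup_N \abs{\calH^w_N f_k} \leq V_k := \frac{2 w(e^k)}{k} \calH^* f_k, \qquad k \geq 1.
	$$
	In the same way $\sup_N \abs{\calH^w_N f_0} \leq C \calH^* f_0$ everywhere.

	We apply \eqref{eq:trans} with $r = 1 + 1/k$, so that $r^* = k+1$. As
	$\abs{f_k}^{1/k} \leq e$ and $w(e^k)^{1/k} \lesssim 1$, we get
	$$
	\int_X V_k^{1 + 1/k}\, d\mu \lesssim w(e^k) \int_X \abs{f_k}\, d\mu
	\lesssim \int_X \abs{f_k}\, w(2 + \abs{f_k})\, d\mu.
	$$
	Every $V \geq 0$ satisfies
	\begin{equation}
		\label{eq:yano}
		V \leq 2^{-k} + 2 V^{1 + 1/k}.
	\end{equation}
	Therefore, outside $E$,
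	$$
	\sup_N \abs{\calH^w_N f} \leq 1 + C \calH^* f_0 + 2 \sum_{k \geq 1} V_k^{1 + 1/k}.
	$$
	Moreover,
	$\norm{\calH^* f_0}_{L^2(\mu)}^2 \lesssim \norm{f_0}_{L^2(\mu)}^2 \leq \norm{f}_{L^1(\mu)}$.
	Chebyshev's inequality now gives \eqref{eq:weak}.

	We turn to convergence. For each $\lambda > 0$, the right-hand side of \eqref{eq:weak} applied
	to $f \ind{\abs{f} > n}$ tends to $0$ as $n \to \infty$. So it suffices to treat
	$f \in L^1(\mu) \cap L^\infty(\mu)$. By Abel's test we may also take $w = \log$. For
	$\UU = \PP$ the convergence is then \cite[Theorem 1]{MT}.

	For general $\UU$, let $D_N f$ be the sum along $\UU$ minus $d_\UU$ times the sum along $\PP$.
	The spectral theorem, \eqref{eq:unif} and partial summation give
	$\norm{D_{N'} f - D_N f}_{L^2(\mu)} \lesssim N^{-\delta} \norm{f}_{L^2(\mu)}$ for $N' > N$.
	Hence $D_N f$ converges almost everywhere along $N = n^a$, where $a > 1/\delta$ is a fixed
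	integer. For $n^a \leq N < (n+1)^a$ we have
	$\abs{D_N f - D_{n^a} f} \lesssim n^{-1} \log(n+1) \norm{f}_{L^\infty(\mu)}$, so the whole
	sequence converges almost everywhere.
\end{proof}

\begin{corollary}
	\label{cor:1}
	Let $\mu(X) = 1$. If $f \in L \log L(\mu)$, then
	$$
	\int_X \calH^* f\, d\mu \lesssim 1 + \int_X \abs{f} \log(2 + \abs{f})\, d\mu,
	$$
	and $\calH_N f$ converges in $L^1(\mu)$. Moreover, there is $c > 0$ such that
	$\int_X \exp(c \calH^* f)\, d\mu \leq 2$ whenever $\abs{f} \leq 1$.
\end{corollary}
\begin{proof}
	We have $\int \calH^* f_0\, d\mu \lesssim 1$ and
	$\int (\calH^* f_k)^{1+1/k}\, d\mu \lesssim k \int \abs{f_k}\, d\mu$. Apply \eqref{eq:yano} with
	$V = \calH^* f_k$ and sum over $k$. Norm convergence follows by dominated convergence. For the
	last claim, expand the exponential and use \eqref{eq:trans}.
\end{proof}

\section{Optimality}
\label{sec:5}
We work on the group $\hat{\ZZ}$ of profinite integers, with Haar probability measure $\mu$ and
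$Sx = x + 1$. A Young function is a convex function $\Phi: [0, \infty) \to [0, \infty)$ with
$\Phi(0) = 0$ and $\Phi(t) \to \infty$, and $L^\Phi$ carries the Luxemburg norm. Our test functions
are $g_q = q \ind{q\hat{\ZZ}}$. By convexity,
\begin{equation}
	\label{eq:norm}
	\norm{g_q}_{L^\Phi} \leq \max\{1, \Phi(q)/q\}.
\end{equation}
For the sums along a set $\UU$ and for $M < N$,
\begin{equation}
	\label{eq:test}
	(\calH^w_N - \calH^w_M) g_q(x) = q \big(\sigma(-x) - \sigma(x)\big),
	\qquad
	\sigma(x) = \sum_{\substack{p \in \UU \cap (M, N] \\ p \equiv x \bmod q}} \frac{w(p)}{p}.
\end{equation}
We use Banach's principle \cite[Chapter 1]{gar}. It says that if $\sup_N \abs{\calH^w_N f}$ is
finite almost everywhere for every $f \in L^\Phi$, then $\sup_N \abs{\calH^w_N f_n} \to 0$ in
measure whenever $\norm{f_n}_{L^\Phi} \to 0$.

\begin{proof}[Proof of Theorem \ref{thm:3}(ii)]
	Choose $\tau \in (1, 2)$ with $\tau^{-2} > 2\delta$. Implied constants may depend on $\tau$ and
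	$\delta$. Let $q_i = 2^{\lfloor \tau^i \rfloor}$ for $i \geq i_0$, where $i_0$ is so large that
	$q_i \geq 4$ and $2 q_i \leq q_{i+1} \leq q_i^2$. Put
	$\mathcal{P}_i = \PP \cap (q_{i+1}, q_{i+2}]$. Let $\varepsilon_i$ be a random odd function from
	the reduced classes modulo $q_i$ to $\{-1, 1\}$, chosen uniformly and independently on the pairs
	$\{a, -a\}$.

	For $q_{i+1} < N \leq q_{i+2}$ consider
	$$
	Y(N, \xi) = \sum_{p \in \mathcal{P}_i,\ p \leq N} \varepsilon_i(p) e(p\xi) \log p.
	$$
	This is a sum of at most $q_i$ independent symmetric variables, each of size
	$O(N q_i^{-1} \log N)$. By Hoeffding's inequality,
	$\abs{Y(N, \xi)} \lesssim N q_i^{-1/2} (\log N)^{3/2}$ outside an event of probability
	$q_{i+2}^{-4}$. We can therefore fix $\varepsilon_i$ so that this bound holds for all such
	integers $N$ and all $\xi \in q_{i+2}^{-2} \ZZ$. It extends to all $\xi$, because
	$\abs{\partial_\xi Y} \lesssim N^2$. Since $q_i \gtrsim N^{1/\tau^2}$, we get
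	$\abs{Y(N, \xi)} \lesssim N^{1-\delta}$. Summing over the blocks, we see that
	$$
	\UU = \bigcup_{i \geq i_0} \{p \in \mathcal{P}_i : \varepsilon_i(p) = 1\}
	$$
	is uniform with exponent $\delta$ and $d_\UU = 1/2$.

	Let $f_i = g_{q_i}/w(q_i)$ and $D_i = (\calH^w_{q_{i+2}} - \calH^w_{q_{i+1}}) f_i$. As
	$\varepsilon_i$ is odd, at most one of $\sigma(x)$ and $\sigma(-x)$ in \eqref{eq:test} is
	non-zero. Hence
	$$
	\int \abs{D_i}\, d\mu \geq 2 \sum_{p \in \UU \cap \mathcal{P}_i} \frac{1}{p} = \log \tau + o(1).
	$$
	On the other hand, $w(p) \leq 4 w(q_i)$ on $\mathcal{P}_i$, $\varphi(q_i) = q_i/2$, and
	$\log(t/q_i) \gtrsim \log t$ for $t \geq q_{i+1}$. The Brun--Titchmarsh inequality and partial
	summation thus give $\abs{D_i} \lesssim 1$. Consequently there is $c > 0$ such that
	$\mu\{\abs{D_i} > c\} > c$ for all large $i$.

	The function $\Phi(t)/t$ is non-decreasing, so the hypothesis on $\Phi$ forces
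	$w(t) \to \infty$. Also, for $q_i \leq t < q_{i+1}$,
	$$
	\frac{\Phi(q_i)}{q_i w(q_i)} \leq \frac{2\Phi(t)}{t w(t)}.
	$$
	By \eqref{eq:norm} we get $\liminf_i \norm{f_i}_{L^\Phi} = 0$. Banach's principle now provides
	the required function $f$.
\end{proof}

In the two remarks below $\UU = \PP$ and $w = \log$.
\begin{remark}
	\label{rem:1}
	The class $L \log L$ in Corollary \ref{cor:1} is best possible. For $N < q/2$, formula
	\eqref{eq:test} gives $\norm{\calH_N g_q}_{L^1(\mu)} = 2 \sum_{p \leq N} p^{-1} \log p$, which
	is $2 \log q + O(1)$ when $N = \lfloor q/3 \rfloor$. Suppose that
	$\liminf_{t \to \infty} \Phi(t)/(t \log t) = 0$. Then \eqref{eq:norm} and the uniform
	boundedness principle yield $f \in L^\Phi$ with $\sup_N \norm{\calH_N f}_{L^1(\mu)} = \infty$.
\end{remark}
\begin{remark}
	\label{rem:2}
	Suppose that $\calH_N f$ converged almost everywhere for all $f \in L^\Phi$, for some
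	$\Phi(t) = o(t \log t)$. Apply Banach's principle to $g_q/\log q$. For each $\epsilon > 0$, all
	but $o(q)$ classes $a$ modulo $q$ would then satisfy
	$$
	\sum_{q^{1+\epsilon} < p \leq q^{1+2\epsilon}}
	\big(\ind{p \equiv a \bmod q} - \ind{p \equiv -a \bmod q}\big) \frac{\log p}{p}
	= o\Big(\frac{\log q}{q}\Big).
	$$
	For small $\epsilon$ and prime $q \to \infty$ this is, as far as we know, an open problem.
\end{remark}

\appendix
\section{The role of exceptional zeros}
\label{apx:1}
Here we prove Theorem \ref{thm:4}. We keep the notation of Section \ref{sec:5}, with $\UU = \PP$,
and we make no use of Theorem A. Put $\Phi(t) = \int_0^t w(2+s)\, ds$. Then $L^\Phi$ is the class of
functions in Theorem \ref{thm:1}, and $\norm{g_q}_{L^\Phi} \lesssim w(q)$ by \eqref{eq:norm}.

Let $\chi$ be an odd real primitive character modulo $q$, and let $\beta \in (0, 1)$ be a zero of
$L(s, \chi)$. Suppose that $u = ((1-\beta) \log q)^{-1/2}$ is large, and set $N = q^u$. A classical
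consequence of the partial fraction expansion of $L'/L$ (see \cite[Lemma 1]{Kerr}) is
$$
\sum_{\substack{p \leq N \\ \chi(p) = 1}} \frac{\log p}{p}
\lesssim \log q + (1-\beta) (\log N)^2 = 2 \log q.
$$
Consider
$$
\Sigma = \sum_{q^2 < p \leq N} \frac{w(p)}{p} \gtrsim w(q) \log u.
$$
Since $w(p)/\log p \leq w(q)/\log q$ in this range, the primes with $\chi(p) = 1$ contribute
$O(w(q))$ to $\Sigma$. Let $D = (\calH^w_N - \calH^w_{q^2}) g_q$. As $\chi$ is odd, \eqref{eq:test}
gives, for large $u$,
$$
\int \abs{D}\, d\mu \geq \int D \chi\, d\mu
= -2 \sum_{q^2 < p \leq N} \frac{\chi(p) w(p)}{p} \geq \Sigma.
$$
The function $D$ is supported on the reduced classes modulo $q$, which have total measure
$\theta = \varphi(q)/q$. The Brun--Titchmarsh inequality, applied on dyadic intervals, gives
$\abs{D} \lesssim \Sigma/\theta$. It follows that the set $E = \{\abs{D} \geq \Sigma/(2\theta)\}$
has measure $\mu(E) \gtrsim \theta$.

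Let $n = \lceil 1/\theta \rceil$. The union of $n$ independent random translates of $E$ has expected
measure $1 - (1 - \mu(E))^n \gtrsim 1$. So we can fix $a_1, \ldots, a_n$ with
$\mu\big(\bigcup_i (E + a_i)\big) \gtrsim 1$. For $x$ in this union and independent random signs,
$\abs{\sum_i \pm D(x - a_i)} \geq \Sigma/(2\theta)$ with probability at least $1/2$. Hence, for some
choice of signs, the function
$$
f = \frac{1}{n \Sigma} \sum_{i=1}^n \pm g_q(\cdot - a_i)
$$
satisfies
$$
\norm{f}_{L^\Phi} \lesssim \frac{1}{\log u}
\qquad \text{and} \qquad
\mu\big\{\abs{(\calH^w_N - \calH^w_{q^2}) f} \geq 1/4\big\} \gtrsim 1.
$$
If $\calH^w_N f$ converges almost everywhere for all $f \in L^\Phi$, then Banach's principle shows
that $u$ is bounded. This proves Theorem \ref{thm:4}.

\end{document}
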